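\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\title{\bf EXACT SECTIONS AND THE JACOBI STRUCTURE OF A GENERALIZED LIE BIALGEBROID}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Iglesias and Marrero states that the base of a generalized Lie bialgebroid is a Jacobi manifold. We give a short proof based on a single commutator of first-order operators. It uses the first compatibility condition only when one of its arguments is exact, and the second one only on functions. We also show that the original statement has an exception in rank one, and we determine exactly when it holds in that rank.
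\end{abstract}

\section{Introduction}

A Lie algebroid is a vector bundle whose sections can be bracketed and can differentiate functions, as vector fields do. Two compatible Lie algebroid structures on a bundle $A\to M$ and on its dual form a Lie bialgebroid, and Mackenzie and Xu \cite{MX} showed that such a pair induces a Poisson bracket on $M$ (see also \cite{KS}). Jacobi brackets \cite{Ki,Li} are the analogues of Poisson brackets in which derivations are replaced by first-order differential operators. To cover them, Iglesias and Marrero \cite{IM} added a 1-cocycle to each of the two algebroids and called the resulting object a generalized Lie bialgebroid. Their main theorem (Theorem 4.6 in the arXiv version of \cite{IM}) says that the base then carries a Jacobi bracket.

The proof in \cite{IM} goes through an identity which expresses a twisted Lie derivative of the dual algebroid, applied to an arbitrary section of $A$, in terms of the bracket of $A$. Obtaining this identity takes the twisted Cartan calculus and both compatibility conditions. The later proof by Das \cite{Da} starts from the same identity. Grabowski and Marmo \cite{GM} recast the definition by asking that the twisted differential be a derivation of a graded Lie bracket in all degrees. In that form the theorem is an instance of the derived bracket construction \cite{KS2}, but the identity above is one of the components of the derivation property, so it must still be proved when one starts from the definition in \cite{IM}.

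Our purpose is to do without this identity. Along an exact section, the first compatibility condition just says that two operators commute on sections of $A$. Their commutator is then forced to be linear over functions in degree zero as well, and two substitutions, $f\mapsto f+c$ and $f\mapsto e^f$, give the theorem. We need neither the Lie derivative of the dual algebroid nor any bracket of two multisections of degree greater than one. The second compatibility condition is needed only on functions, so the result is stronger than the original one.

Three ingredients come from earlier work. Multiplying a section by a function in the compatibility condition, and then cancelling the section, is the device of \cite{MX,IM}. The passage from $D\{f,f\}=0$ to $\{f,f\}=0$ is taken from \cite{IM}, where $f^2$ plays the role of our $e^f$; see \cite{GM2} for related skew-symmetry arguments. The last step, in which the Jacobi identity is read off from a representation, is the one used in \cite{IM,Da}. The simplification lies in Proposition \ref{key} and in the use of constants in the proof of Theorem \ref{main}.

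Section 2 fixes the notation and the product rules that we need. Section 3 contains the proof, for bundles of any rank other than one. In Section 4 we show that this restriction cannot be removed, since the statement in \cite{IM} fails for some line bundles, and we give a necessary and sufficient condition for that case.

\section{Jacobi brackets and Lie algebroids with a 1-cocycle}

All objects are real and smooth, and vector bundles have constant rank. The letters $f,g,h$ denote functions on the manifold $M$.

\subsection{Jacobi brackets}

A \emph{Jacobi bracket} on $M$ is a Lie bracket on $C^\infty(M)$ which is a first-order differential operator in each argument. Such brackets are exactly those of the form
\[
\{f,g\}=\Lambda(f,g)+fE(g)-gE(f),
\]
where the 2-vector $\Lambda$ and the vector field $E$ form a \emph{Jacobi structure}: $[\Lambda,\Lambda]=2E\wedge\Lambda$ and $[E,\Lambda]=0$, with the sign conventions of \cite{Li,IM}. The Poisson case is $E=0$.

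\subsection{The operators $L_X$ and $D$}

Let $(A,[\,,\,],\rho)$ be a Lie algebroid over $M$, with differential $d$, and let $\phi_0\in\Gamma(A^*)$ satisfy $d\phi_0=0$. For $X\in\Gamma(A)$, the map $[X,\cdot\,]$ extends to a derivation of degree zero of $\Gamma(\wedge A)$ with $[X,f]=\rho(X)f$. We put
\[
L_XP=[X,P]+(1-k)\,\phi_0(X)\,P,\qquad P\in\Gamma(\wedge^kA).
\]
This is the operator written $[\![X,P]\!]_{\phi_0}$ or $(\mathcal L_{\phi_0})_XP$ in \cite{IM}. On sections it is $[X,\cdot\,]$, and on functions it is $\rho(X)+\phi_0(X)$. Since $[X,\cdot\,]$ is a derivation, for $U\in\Gamma(A)$ we have
\begin{equation}\label{Lrule}
\begin{aligned}
L_X(fP)&=fL_XP+(\rho(X)f)\,P,\\
L_X(U\wedge P)&=U\wedge L_XP+\bigl([X,U]-\phi_0(X)U\bigr)\wedge P.
\end{aligned}
\end{equation}
Since $\rho$ preserves brackets and $\phi_0([X,Y])=\rho(X)\phi_0(Y)-\rho(Y)\phi_0(X)$, we also have
\begin{equation}\label{rep}
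L_{[X,Y]}h=L_XL_Yh-L_YL_Xh .
\end{equation}

Suppose that $A^*$ is a Lie algebroid too, with anchor $\rho_*$ and differential $d_*$, and that $X_0\in\Gamma(A)$ satisfies $d_*X_0=0$. We put
\[
DP=d_*P+X_0\wedge P,\qquad P\in\Gamma(\wedge A).
\]
This is the operator $d_{*X_0}$ of \cite{IM}. Since $d_*$ is a derivation of square zero and $d_*X_0=0$,
\begin{equation}\label{Drule}
D(fP)=fDP+d_*f\wedge P,\qquad D^2=0 .
\end{equation}
A section of the form $Dg$ is called \emph{exact}.

\section{Generalized Lie bialgebroids and the bracket on the base}

We keep the notation of Section 2.

\begin{definition}[\cite{IM}]\label{def}
The pair $((A,\phi_0),(A^*,X_0))$ is a \emph{generalized Lie bialgebroid} if
\begin{gather}
D[X,Y]=L_XDY-L_YDX,\label{c1}\\
D\,i_{\phi_0}P+i_{\phi_0}DP+L_{X_0}P=0,\label{c2}
\end{gather}
for all $X,Y\in\Gamma(A)$ and $P\in\Gamma(\wedge A)$.
\end{definition}

For $P=f$, condition (\ref{c2}) reads $\rho_*(\phi_0)f+\rho(X_0)f+2\phi_0(X_0)f=0$. Thus (\ref{c2}) on functions amounts to
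\begin{equation}\label{c0}
\phi_0(X_0)=0,\qquad \rho_*(\phi_0)=-\rho(X_0).
\end{equation}
The bracket introduced in \cite{IM} is
\begin{equation}\label{br}
\{f,g\}=-\langle df+f\phi_0,\,Dg\rangle=-L_{Dg}f .
\end{equation}
It is bilinear and of first order in each argument. When (\ref{c0}) holds, it expands as
\begin{equation}\label{br2}
\{f,g\}=-\langle df,d_*g\rangle+fE(g)-gE(f),\qquad E=\rho(X_0).
\end{equation}

The following proposition contains the only computation of the proof.

\begin{proposition}\label{key}
Assume that the rank of $A$ is not $1$ and that {\rm(\ref{c1})} holds whenever $X$ is exact. Then there is an $\R$-linear map $N:C^\infty(M)\to\Gamma(A)$ such that
\begin{equation}\label{keyeq}
[Dg,Df]+D\{f,g\}=f\,N(g)\qquad\text{for all }f,g .
\end{equation}
\end{proposition}

\begin{proof}
Put $X=Dg$ and $C=L_XD-DL_X$. Since $DX=0$, condition (\ref{c1}) says that $C$ vanishes on $\Gamma(A)$. For any multisection $P$, the rules (\ref{Lrule}) and (\ref{Drule}) give
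\begin{align*}
L_XD(fP)&=fL_XDP+(\rho(X)f)DP+d_*f\wedge L_XP+\bigl([X,d_*f]-\phi_0(X)d_*f\bigr)\wedge P,\\
DL_X(fP)&=fDL_XP+(\rho(X)f)DP+d_*f\wedge L_XP+d_*(\rho(X)f)\wedge P.
\end{align*}
Hence
\[
C(fP)=f\,CP+Z\wedge P
\]
for a section $Z\in\Gamma(A)$ that does not depend on $P$. Letting $P$ run over $\Gamma(A)$, we get $Z\wedge P=0$ for all sections $P$, and so $Z=0$ because the rank is not $1$. Taking $P=1$, we now get $Cf=f\,C1$. By (\ref{br}), this is (\ref{keyeq}) with $N(g)=C1=[Dg,D1]+D\{1,g\}$.
\end{proof}

\begin{theorem}\label{main}
Let $((A,\phi_0),(A^*,X_0))$ be a generalized Lie bialgebroid over $M$ whose rank is not $1$. Then {\rm(\ref{br})} is a Jacobi bracket on $M$, and
\[
D\{f,g\}=[Df,Dg].
\]
These conclusions remain true if, instead of {\rm(\ref{c1})} and {\rm(\ref{c2})}, one assumes only {\rm(\ref{c0})} and the case of {\rm(\ref{c1})} in which $X$ is exact.
\end{theorem}

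\begin{proof}
Write $q(f)=\{f,f\}$. By (\ref{br2}), $q(f)=-\langle df,d_*f\rangle$, so that
\[
q(f+c)=q(f)\quad(c\in\R),\qquad q(e^f)=e^{2f}q(f).
\]

Setting $g=f$ in (\ref{keyeq}) gives $Dq(f)=fN(f)$. If $f$ is replaced by $f+c$, the left side does not change, while the right side changes by $c\,\bigl(N(f)+fN(1)\bigr)+c^2N(1)$. As $c$ is arbitrary, $N=0$. Therefore $D\{f,g\}=[Df,Dg]$ and $Dq(f)=0$ for all $f,g$.

Applying the last equation to $e^f$ and using (\ref{Drule}), we find
\[
0=D\bigl(e^{2f}q(f)\bigr)=2e^{2f}q(f)\,d_*f .
\]
Pairing with $df$ gives $q(f)^2=0$. So the bracket is skew-symmetric, and (\ref{br}) becomes $\{f,h\}=L_{Df}h$.

Finally, by (\ref{rep}),
\[
\{\{f,g\},h\}=L_{[Df,Dg]}h=\{f,\{g,h\}\}-\{g,\{f,h\}\},
\]
which is the Jacobi identity.
\end{proof}

Formula (\ref{br2}) identifies the Jacobi structure: it is given by $\Lambda(f,g)=-\langle df,d_*g\rangle$ and $E=\rho(X_0)=-\rho_*(\phi_0)$, as in \cite{IM}. For $\phi_0=0$ and $X_0=0$ we obtain the Poisson structure on the base of a Lie bialgebroid.

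\begin{remark}
\emph{i)} Hypothesis (\ref{c0}) is necessary, because it is equivalent to $\{1,f\}+\{f,1\}=0$ for all $f$.

\emph{ii)} The weaker hypotheses of Theorem \ref{main} do not imply Definition \ref{def}, even if (\ref{c1}) holds for all $X$ and $Y$. Over a point, let $A$ have a basis $e_1,e_2$ with $[e_1,e_2]=e_2$, let $A^*$ be abelian, and take $\phi_0=0$ and $X_0=e_1$. Then (\ref{c0}) holds. So does (\ref{c1}), both of whose sides equal $e_1\wedge e_2$ for $(X,Y)=(e_1,e_2)$. But (\ref{c2}) fails for $P=e_2$.
\end{remark}

\section{Generalized Lie bialgebroids of rank one}

If $A$ is a line bundle, then $\wedge^2A=0$ and condition (\ref{c1}) is empty. (The rank-one case is also commented on in \cite[Section 4]{GJMM}, for Lie bialgebroids.) The statement in \cite{IM} places no restriction on the rank, but its proof cancels a section from an exterior product, which is not possible here. The statement itself can fail.

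\begin{example}\label{ex}
Let $M=\R$ and $A=T\R$. Give $A^*$ the Lie algebroid structure carried over from $T\R$ by the identification $dx\leftrightarrow\partial/\partial x$, and take $\phi_0=0$ and $X_0=0$. Conditions (\ref{c1}) and (\ref{c2}) hold trivially. The bracket (\ref{br}) is $\{f,g\}=-f'g'$, which is not skew-symmetric.
\end{example}

The next result settles the case left out of Theorem \ref{main}.

\begin{theorem}\label{rankone}
For a generalized Lie bialgebroid of rank $1$, the following are equivalent:
\begin{itemize}
\item[i)] the bracket {\rm(\ref{br})} is a Jacobi bracket;
\item[ii)] the bracket {\rm(\ref{br})} is skew-symmetric;
\item[iii)] at each point of $M$, at least one of the anchors $\rho$ and $\rho_*$ vanishes.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly i) implies ii). Take a local frame $e$ of $A$, with dual frame $e^*$, and put $V=\rho(e)$ and $W=\rho_*(e^*)$. Then $\langle df,d_*g\rangle=V(f)W(g)$, so $\{f,f\}=-V(f)W(f)$ by (\ref{br2}). If $V$ and $W$ are both nonzero at $x$, some covector at $x$ annihilates neither of them, and hence $\{f,f\}(x)\neq0$ for a suitable $f$. Thus ii) implies iii). If iii) holds, then (\ref{br2}) reduces to $fE(g)-gE(f)$, which is the bracket of the Jacobi structure $(0,E)$.
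\end{proof}

\begin{remark}
Suppose that $D$ is required to be a derivation of the graded bracket in all degrees, functions included, as in \cite{GM}. On a pair of functions this requirement is $L_{Df}g+L_{Dg}f=0$, which is condition ii). It excludes Example \ref{ex}, and with that definition Theorems \ref{main} and \ref{rankone} give a Jacobi bracket in every rank.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Da} A. Das, On generalized Lie bialgebroids, arXiv:1508.07865.

\bibitem{GM} J. Grabowski, G. Marmo, Jacobi structures revisited, \emph{J. Phys. A} 34 (2001), 10975--10990; arXiv:math/0111148.

\bibitem{GM2} J. Grabowski, G. Marmo, Binary operations in classical and quantum mechanics, arXiv:math/0201089.

\bibitem{GJMM} A. Gracia-Saz, M. Jotz Lean, K. C. H. Mackenzie, R. A. Mehta, Double Lie algebroids and representations up to homotopy, arXiv:1409.1502.

\bibitem{IM} D. Iglesias, J. C. Marrero, Generalized Lie bialgebroids and Jacobi structures, \emph{J. Geom. Phys.} 40 (2001), 176--199; arXiv:math/0008105.

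\bibitem{Ki} A. A. Kirillov, Local Lie algebras, \emph{Russian Math. Surveys} 31 (1976), 55--75.

\bibitem{KS} Y. Kosmann-Schwarzbach, Exact Gerstenhaber algebras and Lie bialgebroids, \emph{Acta Appl. Math.} 41 (1995), 153--165.

\bibitem{KS2} Y. Kosmann-Schwarzbach, From Poisson algebras to Gerstenhaber algebras, \emph{Ann. Inst. Fourier} 46 (1996), 1243--1274.

\bibitem{Li} A. Lichnerowicz, Les vari\'et\'es de Jacobi et leurs alg\`ebres de Lie associ\'ees, \emph{J. Math. Pures Appl.} 57 (1978), 453--488.

\bibitem{MX} K. C. H. Mackenzie, P. Xu, Lie bialgebroids and Poisson groupoids, \emph{Duke Math. J.} 73 (1994), 415--452.

\end{thebibliography}

\end{document}
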